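# On the Generating Level of Hodge Modules with Reductive Symmetry

Claude

*Autonomous unpublished manuscript*

Let $X$ be a smooth complex algebraic variety, and $\mathcal M$ a polarizable Hodge module on $X$ with strict support $Z$ of dimension $m\ge 1$. Hodge modules are always algebraic in this paper [21, §4]. On a smooth dense open subset $U\subset Z$, the restriction $\mathcal M_U$ is given by a polarizable variation of $\mathbb Q$-Hodge structure $\mathbb V$. Let $r$ be its level, and $j:U\to X$ the inclusion.

Let $(M,F)$ be the underlying filtered $\mathcal D$-module, with first nonzero step $F_{p_0}M$. Its *generating level* is the least $\ell$ such that, for every $i\ge0$, the operators of order $\le i$ produce $F_{p_0+\ell+i}M$ from $F_{p_0+\ell}M$. Saito [22, (0.1), (0.2)] proved that it is at most $r+m-1$, and that this value is reached on cones over hypersurfaces of large degree.

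Better estimates have since been found for rank one coefficients and mild singularities; see [10] for rational singularities. For a singular reduced hypersurface $f=0$ in dimension $n$, Mustață and Popa [17] bound the generating level of $\mathcal O_X[f^{-1}]$ by $n-1-\lceil\tilde\alpha_f\rceil$, where $\tilde\alpha_f$ is the minimal exponent. This is extended to local complete intersections in [5], and to the steps of the weight filtration in [6]. These bounds can be far from the truth. For the generic $k\times k$ determinant the bound is $k^2-3$, whereas Perlman and Raicu [19] computed the value $\binom k2$.

We improve Saito's estimate for arbitrary coefficients and singularities, by taking symmetry into account. Suppose a connected reductive group $G$ acts on $X$ and preserves $U$. No equivariance is required of $\mathbb V$. Let $B$ be a Borel subgroup, let $x\in Z$ be general, and put
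$$c=m-\dim Bx,\qquad \rho=\operatorname{rank}G-\operatorname{rank}G_x .$$
Thus $c$ is the complexity of the action. The orbit of $x$ under a maximal torus has dimension at least $\rho$, so $c+\rho\le m$.

**0.1. Theorem.** *The generating level of $\mathcal M$ is at most*
$$r+\Big\lfloor \frac{m+c-\max(\rho,1)}2\Big\rfloor .$$
*If $U=Z\setminus f^{-1}(0)$ for a regular function $f$ on $Z$, the same holds for the mixed Hodge module $j_*\mathcal M_U$.*

For $G=\{1\}$ this is the bound $r+m-1$. It is never larger than that, and it is smaller as soon as $\dim Bx\ge2$. Here are three special cases.

**0.2. Corollary.** (i) *If a torus preserves $U$ and its general orbits in $U$ have dimension $d\ge1$, the generating level is at most $r+m-d$.*

(ii) *If $B$ has a dense orbit in $Z$, the generating level is at most $r+(m-1)/2$.*

(iii) *If a polynomial $f$ has $k$ monomials, then $\mathcal O_{\mathbb C^n}[f^{-1}]$ has generating level at most $k-1$, whatever $n$ is.*

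For (iii), use the diagonal torus which multiplies all the monomials by the same character; its dimension is at least $n-k+1$. For earlier results on toric varieties, see [11].

The estimate (0.1) is optimal in all four parameters.

**0.3. Theorem.** *For all integers $r,c\ge0$, $\rho\ge1$ and $m\ge c+\rho$, there is an example with these invariants in which the generating level of $\mathcal M$ equals the bound of* (0.1).

It also gives the exact value for a whole class of cones.

**0.4. Theorem.** *Let $G$ act linearly on $X=\mathbb C^n$, with image containing the homotheties. Suppose that $U=Z\setminus f^{-1}(0)$ for a nonconstant semi-invariant $f$, that $U$ is a single orbit $G/H$, and that $c=0$. Let $\mathbb V$ be the direct image of $\mathbb Q$ under $G/H^\circ\to G/H$. Then $j_*\mathcal M_U$ has generating level exactly $(m-\rho)/2$.*

For example, one gets $\binom k2$ for the determinant, and $k(k-1)$ for the Pfaffian of size $2k$. Theorem (0.1) fails for non-reductive groups, even when there are finitely many orbits. See Remark (i) after (4.3).

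The proof rests on a vanishing theorem for Higgs bundles, (2.4) below. Its simplest case is the following.

**0.5. Theorem.** *Let $Y$ be a smooth projective $G$-variety of complexity $c$, $D$ a $G$-stable simple normal crossing divisor (possibly empty), and $L$ an ample line bundle. Then*
$$H^q(Y,\Omega^p_Y(\log D)\otimes L)=0\quad\text{for } q>p+c .$$

Vanishing for $q>p$ is due to Broer [3] on flag varieties, and to Brion [2] on log homogeneous varieties. For $p=0$, see [1]. From [2], [3] we take the idea of a Koszul complex over the Lie algebra. We control its invariant part by Teleman's method [25] for "quantization commutes with reduction". The term $\rho$ comes from localization at the zeros of vector fields, in the spirit of [4].

In §1 we express the generators of $(M,F)$ by logarithmic complexes. In §2 we prove the vanishing theorem, and in §3 we deduce (0.1). In §4 we prove (0.3) and (0.4).

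## 1. Logarithmic Complexes

**1.1.** We use right $\mathcal D$-modules, so that closed embeddings do not shift $F$. From now on $p_0$ is the lowest index of the Hodge filtration of $\mathcal M_U$. For a mixed Hodge module $\mathcal N$ on $X$, with underlying filtered module $(N,F)$, put
$$Q_\ell(\mathcal N)=\mathcal H^0\operatorname{Gr}^F_{p_0+\ell}\operatorname{DR}(N)=F_{p_0+\ell}N\big/(F_{p_0+\ell-1}N\cdot F_1\mathcal D_X).$$
This functor is right exact, since morphisms of mixed Hodge modules are strict. For the modules of (0.1), it vanishes for $\ell<0$ by (1.2). Their generating level is therefore the largest $\ell$ with $Q_\ell\neq0$.

**1.2.** Let $\pi:Y\to Z$ be a projective resolution which is an isomorphism over $U$, such that $D=Y\setminus U=\bigcup D_i$ is a simple normal crossing divisor. Let $\mathcal V^{>0}$ and $\mathcal V^{\ge0}$ be the Deligne extensions [7] of $\mathcal O_U\otimes\mathbb V$ whose residues have eigenvalues in $(0,1]$ and $[0,1)$ respectively. These eigenvalues are rational. The Hodge filtration extends to a filtration by subbundles [23]. We index it increasingly, with graded pieces in degrees $0,\dots,r$.

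Put $\mathcal E_b=\operatorname{Gr}^F_b\mathcal V^{>0}$. The connection induces the Higgs field $\theta:\mathcal E_b\to\Omega^1_Y(\log D)\otimes\mathcal E_{b+1}$. Let $K_\ell$ be the complex with differential $\theta\wedge$ and terms
$$K_\ell^{\,p-m}=\Omega^p_Y(\log D)\otimes\mathcal E_{\ell+p-m}.$$
Define $K'_\ell$ in the same way from $\mathcal V^{\ge0}$.

By [21, 3.11], these are the graded de Rham complexes of the $!$- and $*$-extensions of $\mathcal M_U$ to $Y$. The functor $\operatorname{Gr}^F\operatorname{DR}$ commutes with projective direct images [20, 2.3.7]. Hence
$$R\pi_*K_\ell\cong\operatorname{Gr}^F_{p_0+\ell}\operatorname{DR}(j_!\mathcal M_U),\qquad R\pi_*K'_\ell\cong\operatorname{Gr}^F_{p_0+\ell}\operatorname{DR}(j_*\mathcal M_U).\tag{1.2.1}$$
The complex of mixed Hodge modules $j_!\mathcal M_U$ has no cohomology in positive degrees, and $\mathcal M$ is a quotient of its $H^0$. It follows that
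$$R^k\pi_*K_\ell=0\ \ (k>0),\qquad R^0\pi_*K_\ell\twoheadrightarrow Q_\ell(\mathcal M).\tag{1.2.2}$$
This translation of generation into local vanishing follows [16, §17].

**1.3. Lemma.** *Assume $U=Z\setminus f^{-1}(0)$. There is a polarizable variation $\mathbb K$ of type $(0,0)$ on $U$ with the following property. If $\mathcal M'$ is the Hodge module with strict support $Z$ defined by $\mathbb V\otimes\mathbb K$, then $Q_\ell(j_*\mathcal M_U)$ is a direct factor of $Q_\ell(\mathcal M')$ for every $\ell$.*

*Proof.* Let $m_i>0$ be the order of $f$ along $D_i$, and let $N$ be a large prime. Take for $\mathbb K$ the pull-back by $f$ of the nonconstant part of the direct image of $\mathbb Q$ under $t\mapsto t^N$. Its connection is $\bigoplus_{a=1}^{N-1}\mathcal O_Uf^{a/N}$.

Let $\alpha\in[0,1)$ be an eigenvalue of the residue of $\mathcal V^{\ge0}$ along $D_i$. Since $N$ is a large prime, no number $\alpha+am_i/N$ is an integer. So the $!$- and $*$-extensions of $\mathbb V\otimes\mathbb K$ coincide on $Y$, hence on $X$, where both equal $\mathcal M'$.

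Moreover $\alpha+m_i/N\in(0,1)$. The summand with $a=1$ therefore has Deligne extension $\mathcal V^{\ge0}f^{1/N}$. Its graded complex is $K'_\ell$, because the extra term $\frac1N\,df/f$ of the connection preserves $F$. Now apply (1.2.1). ∎

**1.4.** Suppose $Y$ is projective and $G$ acts on it, preserving $U$. Each $\xi\in\mathfrak g=\operatorname{Lie}G$ defines a section $v_\xi$ of $\Theta_Y(-\log D)$. If a one-parameter subgroup $\beta:\mathbb C^*\to G$ fixes a point $y$, we write $w_i$ for its weight on the fiber of $\mathcal O(-D_i)$ at $y$.

**Lemma.** *After replacing $G$ by a finite cover, $(\mathcal E,\theta)$ is $G$-equivariant, and the contraction $\theta(v_\xi)$ vanishes for all $\xi$. If $\beta$ fixes $y$, each weight of $\beta$ on the fiber of $\mathcal E$ at $y$ has the form $\sum_i\alpha_iw_i$, where $\alpha_i\in(0,1]$ is an eigenvalue of the residue along $D_i$.*

*Proof.* A polarizable variation of Hodge structure on $\mathbb C$ is constant, by the curvature estimate of [9, §9]. Applying this to the maps $t\mapsto\exp(t\xi)x$, we see that $\nabla_{v_\xi}$ preserves $F$. Hence $\theta(v_\xi)=0$.

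It also follows that the pull-back of $\mathbb V$ by an orbit map $G\to U$ has unitary monodromy. The finitely generated abelian group $\pi_1(G)$ is generated by one-parameter subgroups. Their monodromies are quasi-unipotent, being local monodromies of algebraic maps $\mathbb C^*\to U$. So the monodromy on $G$ is finite, and it becomes trivial on a finite cover of $G$.

The pull-backs of $\mathbb V$ to $G\times U$ by the action and by the projection are then isomorphic. There is a unique isomorphism which is the identity on $\{1\}\times U$, and it makes $\mathbb V$ equivariant. By the functoriality and regularity of Deligne's extension, $\mathcal V^{>0}$ is an algebraic equivariant bundle. On its sections $\xi$ acts by $-\nabla_{v_\xi}$, so $F$ is $G$-stable.

Finally let $\xi$ generate $\beta$, let $z_i$ be a local equation of $D_i$ at $y$, and write $v_\xi z_i=u_iz_i$. Then $w_i=-u_i(y)$, and $\xi$ acts on the fiber of $\mathcal V^{>0}$ as $\sum_iw_i\operatorname{Res}_{D_i}$. The residues commute, so the last assertion follows. ∎

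## 2. A Vanishing Theorem

**2.1.** An *admissible datum* $(W,D,\mathcal E,\theta,\mathcal L)$ consists of:

- a smooth connected projective $G$-variety $W$, with a $G$-stable simple normal crossing divisor $D$;
- an equivariant vector bundle $\mathcal E=\bigoplus_{b=0}^r\mathcal E_b$;
- an equivariant $\mathcal O$-linear map $\theta:\mathcal E_b\to\Omega^1_W(\log D)\otimes\mathcal E_{b+1}$, with $\theta\wedge\theta=0$ and $\theta(v_\xi)=0$ for all $\xi\in\mathfrak g$;
- an ample $G$-linearized $\mathbb Q$-line bundle $\mathcal L$.

We require that, whenever a one-parameter subgroup fixes a point $y$, its weights on the fiber $\mathcal E_y$ have the form
$$\operatorname{wt}\mathcal L_y+\sum_i\alpha_iw_i\qquad\text{with }0\le\alpha_i\le1.\tag{2.1.1}$$

Let $R=\operatorname{Sym}\mathfrak g^*$, with homogeneous maximal ideal $\mathfrak m$. Choose a basis $\xi_s$ of $\mathfrak g$, and write $\iota$ for contraction. The *Cartan complex* is
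$$\mathcal K=\bigoplus_{p,b}\Omega^p_W(\log D)\otimes\mathcal E_b\otimes R,\qquad d=\theta\wedge+\sum_s\iota(v_{\xi_s})\otimes\xi_s^* .$$
It is $G$-equivariant, and $d^2=0$ because $\theta(v_\xi)=0$. To the summand with polynomial degree $a$ we give
$$\text{cohomological degree }\ \delta=2b-p,\qquad\text{internal degree }\ \ell=b-p+\dim W-a.$$
Then $d$ raises $\delta$ by one and preserves $\ell$. The complex lies in degrees $\delta\le2r$, and each internal summand $\mathcal K_\ell$ is a bounded complex of vector bundles.

The Čech complex of $\mathcal K$ for a finite affine cover is a bounded complex of free graded $R$-modules. Its internal degrees are bounded above, so the graded Nakayama lemma applies. Thus, if $\delta$ is the largest degree with $H^\delta=H^\delta(W,\mathcal K)\ne0$, then
$$H^\delta/\mathfrak mH^\delta=H^\delta(W,\mathcal K/\mathfrak m\mathcal K)\ne0,\qquad H^{\delta'}(W,\mathcal K/\mathfrak m\mathcal K)=0\ \ (\delta'>\delta).\tag{2.1.2}$$
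We call $\delta$ the *top degree*, and the rational $G$-module $H^\delta/\mathfrak mH^\delta$ the *top quotient*.

The external product of two admissible data is admissible for the diagonal action. Its cohomology is computed by the tensor product over $R$ of the two Čech complexes. Hence top degrees add, and top quotients are tensored.

**2.2.** We recall the instability stratification ([12, §§12–13], [25, §1]). Let $W^{ss}$ be the semistable locus for $\mathcal L$. Its complement is a finite disjoint union of smooth connected $G$-stable locally closed subvarieties. They can be ordered so that each is closed in the complement of the preceding ones.

For each stratum $S$ there are a one-parameter subgroup $\beta$ and an open subset $S_0$ of a component of its fixed locus, with the following properties.

(a) The weight of $\beta$ on $\mathcal L|_{S_0}$ is negative.

(b) The set $S_+=\{w:\lim_{t\to0}\beta(t)w\in S_0\}$ is a bundle of affine spaces over $S_0$.

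(c) $S=G\times^PS_+$, where $P$ is the parabolic subgroup with Lie algebra $\mathfrak g^{\ge0}$.

Here and below, superscripts of this kind refer to the weights of $\beta$. Let $N$ be the normal bundle of $S$, and let $y\in S_0$. By (b) and (c), the map $\mathfrak g^{<0}\to T_yW$ is injective, and
$$N_y=(T_yW)^{<0}/\mathfrak g^{<0}.\tag{2.2.1}$$

**2.3. Proposition.** *For an admissible datum, $H^\delta(W,\mathcal K)^G=H^\delta(W^{ss},\mathcal K)^G$. This space vanishes for $\delta>2r+\operatorname{tr.deg}\mathbb C(W)^G$.*

*Proof.* The quotient map $W^{ss}\to W/\!/G$ is affine, and taking invariants is exact. So $H^\bullet(W^{ss},\mathcal K)^G$ is the cohomology of a complex of quasi-coherent sheaves on $W/\!/G$ lying in degrees $\le2r$. Since $\dim W/\!/G\le\operatorname{tr.deg}\mathbb C(W)^G$, the second assertion follows from the first.

For the first, we adapt the weight argument of [25]. We must show that the cohomology with supports in each stratum $S$ has no invariants. The local cohomology sheaf of $\mathcal O_W$ along $S$ has an exhaustive filtration with quotients $\det N\otimes\operatorname{Sym}^eN$, $e\ge0$. So it suffices to prove
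$$H^\bullet(S,\mathcal F)^G=0\quad\text{for }\ \mathcal F=\mathcal K_\ell|_S\otimes\det N\otimes\operatorname{Sym}^eN .\tag{2.3.1}$$

We claim that for $y\in S_0$ the cohomology of the fiber $\mathcal F_y$ has only negative weights. Filtering by $b$, we may ignore $\theta$. Then $\mathcal K_y$ is the tensor product of $\mathcal E_y$ with the Koszul complex of the linear map
$$\mu:\Omega^1_W(\log D)_y\to\mathfrak g^*.$$
Its cohomology is $\mathcal E_y\otimes\bigwedge\operatorname{Ker}\mu\otimes\operatorname{Sym}\operatorname{Coker}\mu$.

Since $\mathfrak g^{<0}\to T_yW$ is injective, $\mu$ is surjective in positive weights. So $\operatorname{Coker}\mu$ has weights $\le0$. The weights of $\Omega^1_W(\log D)_y$ are those of $T_y^*W$, with the $w_i$ for $D_i\ni y$ replaced by zero. By (2.2.1), the positive weights of $\operatorname{Ker}\mu$ therefore add up to
$$-\operatorname{wt}\det N_y-\sum_{w_i>0}w_i .$$
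The weights of $N_y$ are negative. So by (2.1.1) every weight of $H^\bullet(\mathcal F_y)$ is at most
$$\operatorname{wt}\mathcal L_y+\sum_i\alpha_iw_i-\sum_{w_i>0}w_i\ \le\ \operatorname{wt}\mathcal L_y\ <\ 0 .$$
This proves the claim. It follows that the summands of $\mathcal F|_{S_0}$ of weight $\ge0$ are acyclic.

Push $\mathcal F|_{S_+}$ forward to $S_0$, and filter it by the powers of the ideal $I$ of $S_0$ in $S_+$. The graded pieces are $\mathcal F|_{S_0}\otimes\operatorname{Sym}^h(I/I^2)$. As $I/I^2$ has negative weights, the filtration is finite in each weight, and its graded pieces are acyclic in weights $\ge0$. Hence $H^\bullet(S_+,\mathcal F)$ has only negative weights.

By (c), there is a spectral sequence
$$H^a\big(P,H^{a'}(S_+,\mathcal F)\big)\Rightarrow H^{a+a'}(S,\mathcal F)^G .$$
For a rational $P$-module $V$, the group $H^a(P,V)$ is the space of Levi invariants in $H^a(\mathfrak g^{>0},V)$. It is thus a subquotient of the weight zero part of $\bigwedge^a(\mathfrak g^{>0})^*\otimes V$. That part vanishes if $V$ has only negative weights, and we get (2.3.1). ∎

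**2.4. Theorem.** *For an admissible datum on a variety $W$ of complexity $c$, we have $H^\delta(W,\mathcal K)=0$ for $\delta>2r+c$.*

*Proof.* Let $V$ be an irreducible $G$-module. By the Borel–Weil theorem, $V=H^0(G/P_V,L_V)$ for a parabolic subgroup $P_V\supset B$ and an ample linearized line bundle $L_V$. Taking $D=\emptyset$, $\theta=0$ and $\mathcal E=\mathcal E_0=\mathcal L=L_V$ gives an admissible datum on $G/P_V$ with $r=0$. By (2.1.2), its top degree $\delta_V$ is at least $0$.

We first show that $\delta_V=0$, which recovers Broer's theorem in this case. Twist the action by a Chevalley involution of $G$. The new datum has the same top degree, and the dual top quotient. So the product of the two data has nonzero invariant cohomology in degree $2\delta_V$. But $G$ has a dense orbit on a product of two flag varieties. Hence $2\delta_V\le0$ by (2.3). In particular, $V$ is a direct factor of the top quotient of $G/P_V$.

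Now let $\delta$ be the top degree of the given datum. Choose $V$ such that $V^*$ occurs in its top quotient. The product datum on $W\times G/P_V$ then has nonzero invariant cohomology in degree $\delta$. Moreover
$$\mathbb C(W\times G/P_V)^G=\mathbb C(W)^{P_V}\subset\mathbb C(W)^B,$$
and the last field has transcendence degree $c$. So $\delta\le2r+c$ by (2.3). ∎

**2.5. Proof of (0.5).** After passing to a finite cover of $G$, the bundle $L$ is linearized. Take $r=0$ and $\mathcal E=\mathcal L=L$. Then $H^\delta(Y,\mathcal K/\mathfrak m\mathcal K)$ is the sum of the $H^q(Y,\Omega^p_Y(\log D)\otimes L)$ with $q-p=\delta$. Apply (2.4) and (2.1.2). ∎

## 3. Estimate of the Generating Level

**3.1.** By (1.3), it is enough to prove (0.1) for $\mathcal M$.

By Sumihiro's theorem [24], $X$ is covered by $G$-stable open sets which embed equivariantly in projective spaces. Replace $Z$ by its closure in such a space, and extend $\mathcal M$ with strict support. We may thus assume that $X$ is the projective space of a $G$-module. The function $x\mapsto\operatorname{rank}G_x$ is constructible and invariant, so after shrinking $U$ it is constant on $U$.

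Using functorial resolution [13, Ch. 3], choose $\pi:Y\to Z$ in (1.2) as a composite of blow-ups with $G$-stable centers disjoint from $U$. There is then an effective divisor $E=\sum e_iD_i$ such that $-E$ is $\pi$-ample. Pass to a finite cover of $G$ as in (1.4); this changes neither $c$ nor $\rho$.

For small rational $\varepsilon>0$ and every $n\ge1$, the datum
$$\big(Y,\ D,\ \mathcal E\otimes\pi^*\mathcal O(n),\ \theta,\ \pi^*\mathcal O(n)(-\varepsilon E)\big)$$
is admissible. Indeed, the last bundle is ample, and (2.1.1) holds with the coefficients $\alpha_i-\varepsilon e_i\in[0,1]$.

Let $\mathcal K$ now denote the Cartan complex of $(\mathcal E,\theta)$ itself. Apply (2.4) to each internal summand, and let $n\to\infty$. Serre's theorems give
$$R^\delta\pi_*\mathcal K=0\qquad\text{for }\ \delta>\delta_1:=2r+c.\tag{3.1.1}$$

We may view $\mathcal K$ as a complex of vector bundles on $Y\times\mathfrak g$. Let $\mathcal K(\xi)$ be its restriction to $Y\times\{\xi\}$. Let $Y_\xi$ be the zero set of $v_\xi$, regarded as a section of $\Theta_Y(-\log D)$.

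**3.2. Lemma.** (i) *The complexes $\mathcal K$ and $\mathcal K(\xi)$ are exact at $(y,\xi)$ if $y\notin Y_\xi$.*

(ii) *The closed set $\Sigma=\{\xi\in\mathfrak g: Y_\xi\neq\emptyset\}$ has codimension at least $\rho$.*

(iii) *There is $\xi\in\mathfrak g$ with $\dim(Y_\xi\cap D)<c$. For $c=0$ this means that the intersection is empty.*

*Proof.* (i) Choose a local logarithmic one-form $\eta$ such that $\eta(v_\xi)$ is nonzero at $y$. The anticommutator of $d$ and $\eta\wedge$ is multiplication by a function which is invertible near $(y,\xi)$.

(ii) Let $H_y\subset G_y$ be the subgroup acting trivially on the fibers at $y$ of all the $\mathcal O(-D_i)$. Then $y\in Y_\xi$ if and only if $\xi\in\operatorname{Lie}H_y$. We have:

$(*)$ *If $T'\subset H_y$ is a torus, the component of $Y^{T'}$ through $y$ meets $U$.*

Indeed, this component is smooth with tangent space $(T_yY)^{T'}$, which surjects onto the normal line of each $D_i$ through $y$.

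Let $\xi\in\Sigma$. Its semisimple part lies in the Lie algebra of a torus as in $(*)$, hence of a torus fixing a point of $U$. Fix a maximal torus $T\subset B$. It has only finitely many stabilizers on $U$, all of dimension $\le\operatorname{rank}G-\rho$. So the image of $\Sigma$ in $\mathfrak g/\!/G$ has codimension at least $\rho$. The assertion follows, since all fibers of $\mathfrak g\to\mathfrak g/\!/G$ have the same dimension [14].

(iii) Choose $\xi\in\operatorname{Lie}T$ not tangent to any proper subtorus. If $y\in Y_\xi$, then $T\subset H_y$. By $(*)$, $Y_\xi$ lies in the union of those components of $Y^T$ which are not contained in $D$. So it suffices to show that each component $A$ of $Y^T$ has dimension at most $c$.

A $B$-orbit contains at most one $T$-fixed point. Hence $\dim A\le\operatorname{tr.deg}\mathbb C(\overline{BA})^B$. Vinberg's theorem [26] states that
$$\operatorname{tr.deg}\mathbb C(Y')^B\le\operatorname{tr.deg}\mathbb C(Y)^B=c$$
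for every irreducible $B$-stable subvariety $Y'$ of the $G$-variety $Y$. This finishes the proof. ∎

**3.3. Proof of (0.1).** On $U$ we have $Q_\ell(\mathcal M)=0$ for $\ell>r$. So let $z\in Z\setminus U$, and suppose $Q_\ell(\mathcal M)_z\ne0$. Put $\delta_0=2\ell-m$. We must show that
$$\delta_0\le\delta_1-\max(\rho,1).\tag{3.3.1}$$

A Čech complex represents $(R\pi_*\mathcal K)_z$ by a bounded complex of free graded $R$-modules, with internal degrees bounded above. The ranks may be infinite. Splitting off a contractible summand, we obtain such a complex $C$ with $dC\subset\mathfrak mC$.

The complex $\mathcal K/\mathfrak m\mathcal K$ is the direct sum of the $K_{\ell'}$, with $K_{\ell'}^k$ placed in cohomological degree $2\ell'+k-m$. So the generators of $C$ are given by the vector spaces
$$(R^k\pi_*K_{\ell'})_z,\qquad\text{in internal degree }\ell'\text{ and cohomological degree }2\ell'+k-m .$$
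By (1.2.2), only $k\le0$ occurs, and there is a generator $e$ with $k=0$ and $\ell'=\ell$. Complete it to a homogeneous basis, and let $\varphi:C^{\delta_0}\to R$ be the coefficient of $e$.

We claim that $\varphi\circ d=0$. Let $e'$ be a generator of $C^{\delta_0-1}$, with indices $(\ell',k)$. Then $2\ell'+k=2\ell-1$ and $k\le0$, so $\ell'\ge\ell$. The polynomial $\varphi(de')$ is homogeneous of degree $\ell-\ell'\le0$ and lies in $\mathfrak m$. It is therefore zero.

Thus $\varphi$ is a cocycle of $\operatorname{Hom}_R(C,R)$. It is not a coboundary, since $\varphi(e)=1$ and coboundaries take values in $\mathfrak m$. Hence
$$H^{-\delta_0}\operatorname{Hom}_R(C,R)\ne0.\tag{3.3.2}$$

The cohomology sheaves of $\mathcal K$ are coherent on $Y\times\mathfrak g$. By (3.2)(i), the modules $H^\delta(C)$ are therefore killed by a power of the ideal of $\Sigma$. By (3.2)(ii), it follows that $\operatorname{Ext}^a_R(H^\delta(C),R)=0$ for $a<\rho$. By (3.1.1), $H^\delta(C)=0$ for $\delta>\delta_1$. The spectral sequence
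$$\operatorname{Ext}^a_R(H^\delta(C),R)\Rightarrow H^{a-\delta}\operatorname{Hom}_R(C,R)$$
and (3.3.2) now give $\delta_0\le\delta_1-\rho$.

It remains to exclude $\delta_0=\delta_1$. In that case $C^{\delta}=0$ for $\delta>\delta_0$, by (3.1.1) and minimality. So $e$ is a cocycle. Since $\varphi(e)=1$ and $\varphi\circ d=0$, its class stays nonzero after specialization at any point of $\mathfrak g$. Thus
$$(R^{\delta_1}\pi_*\mathcal K(\xi))_z\neq0\qquad\text{for every }\xi\in\mathfrak g .$$
Take $\xi$ as in (3.2)(iii). The cohomology sheaves of $\mathcal K(\xi)$ lie in degrees $\le2r$ and are supported on $Y_\xi$. The fiber of $Y_\xi$ over $z$ has dimension less than $c$. So the above stalk vanishes in degree $2r+c=\delta_1$, a contradiction. This proves (3.3.1). ∎

## 4. Cones

**4.1. Lemma.** *Let $Z\subset\mathbb C^n$ be stable under a linear $\mathbb C^*$-action with positive weights. Suppose $U=Z\setminus f^{-1}(0)$, where $f$ is weighted homogeneous of positive degree, and let $\mathbb V$ have type $(0,0)$. If $\operatorname{Gr}_F^pH^m(U,\mathbb V_{\mathbb C})\ne0$, then $Q_{m-p}(j_*\mathcal M_U)\ne0$.*

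*Proof.* Let $i$ be the inclusion of the origin, and put $\mathcal N=j_*\mathcal M_U$. The action of $\mathbb R_{>0}$ shows that the intersection of $U$ with a small ball is homotopy equivalent to $U$. So restriction is an isomorphism of mixed Hodge structures from $H^m(U,\mathbb V)$ to $H^0i^*\mathcal N$.

The adjunction morphism $\mathcal N\to i_*H^0i^*\mathcal N$ is surjective. Since $p_0=-m$, we have
$$Q_{m-p}(i_*H^0i^*\mathcal N)=\operatorname{Gr}_F^pH^m(U,\mathbb V_{\mathbb C}).$$
The lemma follows from the right exactness of $Q_{m-p}$. ∎

**4.2. Proof of (0.3).** Suppose first that $r=0$ and that $m-c-\rho=2k$ is even. Let $A$ be an elliptic curve minus a point, and $S$ the quotient of $SL_2$ by its diagonal torus. Put
$$U_1=(\mathbb C^*)^{\rho-1}\times S^k\times A^c,\qquad G=\mathbb C^*\times(\mathbb C^*)^{\rho-1}\times SL_2^k .$$
Embed the affine variety $U_1$ equivariantly as a closed subvariety of a representation $V$ of $(\mathbb C^*)^{\rho-1}\times SL_2^k$. Let $Z\subset\mathbb C\times V$ be the closure of
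$$U=\{(t,tx):t\ne0,\ x\in U_1\}\cong\mathbb C^*\times U_1 .$$
The first factor of $G$ acts by homotheties, and we take $f=t$. This action has the prescribed invariants $m,c,\rho$.

The groups $H^1(\mathbb C^*)$ and $H^2(S)$ have type $(1,1)$, and $\operatorname{Gr}^0_FH^1(A)\neq0$. So $\operatorname{Gr}_F^{\rho+k}H^m(U)\ne0$. By (4.1) and (1.3), there is a Hodge module with strict support $Z$, given on $U$ by a variation of type $(0,0)$, whose generating level is at least
$$m-\rho-k=(m+c-\rho)/2 .$$

If $m-c-\rho$ is odd, take the example of dimension $m-1$ and multiply it by $\mathbb P^1$, with its action of $SL_2$. This changes neither $c$, $\rho$, the generating level, nor the bound. For arbitrary $r$, tensor with a constant polarizable Hodge structure of level $r$, which adds $r$ to the generating level. ∎

**4.3. Proof of (0.4).** The orbit $G/H$ is affine, so $H$ is reductive by Matsushima's criterion [15]. The character of $f$ is nontrivial on $G$ and trivial on $H$, so $\rho\ge1$. The upper bound thus follows from (0.1).

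The cohomology of a connected reductive group $G'$ is an exterior algebra on $\operatorname{rank}G'$ generators. A generator of degree $2d-1$ has type $(d,d)$ [8, 9.1.5]. So the highest cohomology group of $G'$, which has degree $\dim G'$, is of type $(p,p)$ with $2p=\dim G'+\operatorname{rank}G'$.

The Leray spectral sequence of the principal bundle $G\to G/H^\circ$, whose base and fiber are affine, gives
$$H^{\dim G}(G)=H^m(G/H^\circ)\otimes H^{\dim H}(H^\circ).$$
Hence $H^m(U,\mathbb V)=H^m(G/H^\circ)$ is nonzero, of type $(p,p)$ with $2p=m+\rho$. By (4.1), the generating level is at least $m-p=(m-\rho)/2$. ∎

**Remarks.** (i) Reductivity cannot be dropped from (0.1). Let a Borel subgroup of $GL_2$ act on the symmetric $2\times2$ matrices, with entries $x,y,z$. It has finitely many orbits. The open orbit has finite stabilizers, and is the complement of the zero set of $f=x(xz-y^2)$. So $m=3$, $c=0$, $\rho=2$, and the formula of (0.1) would give $0$ for $r=0$.

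Near $(0,0,1)$, however, $f$ is analytically equivalent to $g=x(x-y^2)$. The cyclic cover $u^4=g$ of $\mathbb C^2\setminus g^{-1}(0)$ is the product of $\mathbb C^*$ with the curve $g=1$, which has genus one. So $\operatorname{Gr}^1_FH^2$ of this cover is nonzero. Apply (4.1) to $g$, and then (1.3) to the local system defined by $u^4=f$. We get a pure Hodge module with $r=0$ and generating level at least $1$.

(ii) One cannot replace $\rho$ by the rank of the lattice of weights of $B$-semi-invariant rational functions [18]. For $SO_3\times\mathbb C^*$ acting on $\mathbb C^3$ that rank is $2$, while $\rho=1$. Here (0.4) gives generating level $1$.

(iii) We do not claim that (0.1) is optimal for nontrivial actions with $\rho=0$. We also do not know whether $c$ can be replaced by the largest number of parameters in a family of $G$-orbits in $Z$. Both points are left open.

## References

[1] Brion, M., Une extension du théorème de Borel–Weil, Math. Ann. 286 (1990), 655–660.

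[2] Brion, M., Vanishing theorems for Dolbeault cohomology of log homogeneous varieties, Tohoku Math. J. 61 (2009), 365–392.

[3] Broer, A., A vanishing theorem for Dolbeault cohomology of homogeneous vector bundles, J. Reine Angew. Math. 493 (1997), 153–169.

[4] Carrell, J. and Lieberman, D., Holomorphic vector fields and Kaehler manifolds, Invent. Math. 21 (1973), 303–309.

[5] Chen, Q., Dirks, B. and Mustață, M., The minimal exponent and $k$-rationality for local complete intersections, arXiv:2212.01898.

[6] Dakin, H., Weight filtration and generating level, arXiv:2503.14216.

[7] Deligne, P., Équations différentielles à points singuliers réguliers, Lect. Notes in Math. 163, Springer, 1970.

[8] Deligne, P., Théorie de Hodge III, Publ. Math. IHÉS 44 (1974), 5–77.

[9] Griffiths, P. and Schmid, W., Locally homogeneous complex manifolds, Acta Math. 123 (1969), 253–302.

[10] Kebekus, S. and Schnell, C., Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities, J. Amer. Math. Soc. 34 (2021), 315–368.

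[11] Kim, H. and Venkatesh, S., The intersection cohomology Hodge module of toric varieties, arXiv:2404.04767.

[12] Kirwan, F., Cohomology of quotients in symplectic and algebraic geometry, Math. Notes 31, Princeton Univ. Press, 1984.

[13] Kollár, J., Lectures on resolution of singularities, Ann. Math. Stud. 166, Princeton Univ. Press, 2007.

[14] Kostant, B., Lie group representations on polynomial rings, Amer. J. Math. 85 (1963), 327–404.

[15] Matsushima, Y., Espaces homogènes de Stein des groupes de Lie complexes, Nagoya Math. J. 16 (1960), 205–218.

[16] Mustață, M. and Popa, M., Hodge ideals, Mem. Amer. Math. Soc. 262 (2019), no. 1268.

[17] Mustață, M. and Popa, M., Hodge filtration, minimal exponent, and local vanishing, Invent. Math. 220 (2020), 453–478.

[18] Panyushev, D., Complexity and rank of homogeneous spaces, Geom. Dedicata 34 (1990), 249–269.

[19] Perlman, M. and Raicu, C., Hodge ideals for the determinant hypersurface, Selecta Math. 27 (2021), Paper No. 1.

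[20] Saito, M., Modules de Hodge polarisables, Publ. RIMS 24 (1988), 849–995.

[21] Saito, M., Mixed Hodge modules, Publ. RIMS 26 (1990), 221–333.

[22] Saito, M., On the Hodge filtration of Hodge modules, Moscow Math. J. 9 (2009); arXiv:math/0504177.

[23] Schmid, W., Variation of Hodge structure: the singularities of the period mapping, Invent. Math. 22 (1973), 211–319.

[24] Sumihiro, H., Equivariant completion, J. Math. Kyoto Univ. 14 (1974), 1–28.

[25] Teleman, C., The quantization conjecture revisited, Ann. of Math. 152 (2000), 1–43.

[26] Vinberg, E. B., Complexity of actions of reductive groups, Funct. Anal. Appl. 20 (1986), 1–11.
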